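\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Partial regularity with arbitrary right hand side]{Partial regularity for the Monge-Amp\`ere equation with arbitrary right hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be any convex function on a domain in $\R^n$, with Monge-Amp\`ere measure $Mu$. We prove that
$$\int_0\left(\frac{Mu(B_r(x))}{r^n}\right)^{1/2}\frac{dr}{r}<\infty$$
at $\HH^{n-1}$-almost every point $x$ lying inside a segment on which $u$ is affine. The exponent $1/2$ cannot be lowered. In the plane we characterize the measures for which every solution is strictly convex. For $\det D^2u\geq f$ we find the optimal condition on the distribution of $f$ under which the singular set has zero $\HH^{n-1}$ measure, and we show that if $1/f\in L^p$ then its dimension is at most $n-1+\frac{1}{2p+1}$, which is sharp.
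\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the size of the set where a solution to
$$\det D^2u=\mu$$
fails to be strictly convex, when nothing is assumed about the measure $\mu$. Let $u$ be convex on a convex open set $\Omega\subset\R^n$, $n\geq2$, and let $Mu(A)=|\partial u(A)|$ be its Monge-Amp\`ere measure. The singular set $\Sigma$ consists of the points $x$ at which every supporting plane touches the graph at some other point as well. We write $\Sigma_k\subset\Sigma$ for the set of centers of $k$-dimensional balls on which $u$ is affine. Each point of $\Sigma\setminus\Sigma_1$ is an endpoint of a segment on which $u$ is affine.

Mooney \cite{M1} proved that $\HH^{n-1}(\Sigma)=0$ if $\det D^2u\geq1$. Our main result identifies the property of general convex functions that lies behind this theorem. Below, $\int_0$ denotes an integral over a sufficiently short interval $(0,\delta)$.

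\begin{thm}\label{Main}
Let $u$ be any convex function on $\Omega\subset\R^n$. Then
\begin{equation}\label{Wolff}
\int_0\left(\frac{Mu(B_r(x))}{r^n}\right)^{1/2}\frac{dr}{r}<\infty\qquad\text{for $\HH^{n-1}$-a.e. }x\in\Sigma_1.
\end{equation}
\end{thm}

The exponent $1/2$ cannot be replaced by a smaller one (Section \ref{Examples}). Endpoints have to be excluded, as $x_1^2+\dots+x_{n-1}^2+(x_n)_+^2$ shows.

The theorem involves only the mass of round balls, and it can be applied one point at a time. For instance, if $Mu\geq\chi_Y\,dx$ for a measurable set $Y$, then $Y$ has Lebesgue density zero at $\HH^{n-1}$-a.e.\ point of $\Sigma_1$. The measure may also be singular. The purely atomic measure
$$\mu=\sum_{j\geq1}j^{-2}2^{-nj}\sum_{z\in2^{-j}\mathbb{Z}^n}\delta_z$$
gives mass at least $cr^n/|\log r|$ to all small balls, so $\HH^{n-1}(\Sigma_1)=0$ whenever $Mu\geq\mu$.

There is a version for every Hausdorff dimension and every stratum.

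\begin{thm}\label{Strata}
Let $u$ be any convex function on $\Omega\subset\R^n$. Let $1\leq k\leq n-1$ and $0<d<n$, and set $m=d+k\max\{1,\,d-n+2\}$. Then
$$\int_0\frac{Mu(B_r(x))}{r^m}\,\frac{dr}{r}<\infty\qquad\text{for $\HH^{d}$-a.e. }x\in\Sigma_k.$$
\end{thm}

In particular, if $n\leq m<n+2$ and $\limsup_{r\to0}r^{-m}Mu(B_r(x))>0$ at every point, then $\Sigma_1$ has zero $\HH^{(m+n)/2-1}$ measure. This dimension is optimal.

We recall what was known. Alexandrov \cite{A} and Heinz \cite{He} showed that planar solutions to $\det D^2u\geq1$ are strictly convex. Quantitative forms appear in \cite{M3} and in \cite{JMM}, where the bounds on the measures are imposed only above a fixed scale. For $n\geq3$ Pogorelov's example is affine on a segment. Caffarelli proved that the contact sets of solutions to $\det D^2u\geq1$ have dimension less than $n/2$ \cite{C2}, and that nontrivial contact sets have no interior extreme points if the determinant is also bounded above \cite{C1}. Mooney's theorem is sharp \cite{M1,M2}, and comes with the bound $\HH^{n-k}(\Sigma_k)=0$ \cite[Remark 3.4]{M1}, which is contained in the case $d=n-k$ of Theorem \ref{Strata}. His method has since been used for convex solutions of Hessian equations \cite{Hu} and in optimal transport \cite{CLLLW,MR}. See also \cite{JTX} for flat pieces in an obstacle problem. The method starts from the volume bound $Ch^{n/2}$ for sections of height $h$. That bound requires $Mu$ to charge very thin convex sets, and it is not available in Theorems \ref{Main} and \ref{Strata}.

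In two dimensions our estimate has an exact converse, which gives the final form of the Alexandrov--Heinz theorem. For a segment $I\subset\R^2$, let $I_r$ be the open rectangle with axis $I$ and half-width $r$.

\begin{thm}\label{Plane}
Let $\mu$ be a locally finite Borel measure on an open set $\Omega\subset\R^2$. All convex solutions to $Mu=\mu$ on convex open subsets of $\Omega$ are strictly convex if and only if
\begin{equation}\label{Wiener}
\int_0\left(\frac{\mu(I_r)}{r}\right)^{1/2}\frac{dr}{r}=\infty\qquad\text{for every segment }I\subset\subset\Omega.
\end{equation}
\end{thm}

When $Mu$ is bounded below by a function we can treat all of $\Sigma$, endpoints included. For $f\geq0$ let $f_*(t)=\sup\{\lambda:|\{f<\lambda\}|\leq t\}$ be its increasing rearrangement.

\begin{thm}\label{Density}
Assume that $Mu\geq f\,dx$ in a bounded convex open set $\Omega\subset\R^n$.
\begin{enumerate}
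\item If $\int_0\sqrt{f_*(t)}\,\frac{dt}{t}=\infty$, then $\HH^{n-1}(\Sigma)=0$.
\item If $1/f\in L^p(\Omega)$ with $0<p<\infty$, then $\HH^{n-1+\frac1{2p+1}}(\Sigma)=0$.
\end{enumerate}
Both statements are optimal in every dimension $n\geq 2$. If $\lambda>0$ is nondecreasing and $\int_0\sqrt{\lambda(t)}\,\frac{dt}{t}<\infty$, there is a solution to $\det D^2u=f$ with $f_*\geq\lambda$ near $0$ whose singular set contains a hyperplane section of the domain. For each $p$ there is a solution with $1/f\in L^p$ and $\dim\Sigma=n-1+\frac1{2p+1}$.
\end{thm}

Part (1) contains Mooney's theorem, and applies for example if $\exp(f^{-1/2})\in L^1$.

Our results concern strict convexity. With no upper bound on $Mu$, solutions need not be differentiable outside $\Sigma$. We characterize individual measures only in the plane, and we do not address the size of the singular set in optimal transport with general costs \cite{DF}.

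Section \ref{Prelims} collects some convex geometry. Theorems \ref{Main} and \ref{Strata} are proved in Section \ref{PfofMain}, and Section \ref{Examples} contains the examples. Theorem \ref{Plane} is proved in Section \ref{PlaneSection} and the estimates in Theorem \ref{Density} in Section \ref{DensitySection}.

\section{Preliminaries}\label{Prelims}

We write $r_j=2^{-j}$. By monotonicity, each integral in the introduction converges together with the corresponding sum over the radii $r_j$.

We use the following standard facts (see \cite{F}). The measure $Mu$ dominates $\det D^2u\,dx$, and it increases when a convex function is added to $u$. The comparison principle and Alexandrov's maximum principle hold. If $Q$ is bounded, open and convex, $\mu$ is a finite measure on $Q$ and $g\in C(\overline Q)$ is convex, then $Mu=\mu$ has a convex solution in $C(\overline Q)$ equal to $g$ on $\partial Q$ \cite{Har}.

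We also need two facts from \cite[Theorems 6.9 and 8.8]{Mat}. If $\rho$ is a locally finite measure on $\R^n$, then
\begin{equation}\label{UpperDensity}
\sup_{r\leq1}r^{-d}\rho(B_r(x))<\infty\qquad\text{for $\HH^d$-a.e. }x.
\end{equation}
By Frostman's lemma, a Borel set of positive $\HH^d$ measure contains the compact support of a nonzero measure $\sigma$ such that $\sigma(B_r(x))\leq r^d$ for all balls.

The estimates to be proved are local. We may therefore replace $u$ by the supremum of its supporting planes at the points of a ball, and multiply by a constant. Thus \emph{we assume that $u$ is convex and $1$-Lipschitz on $\R^n$}. For $p\in\partial u(\R^n)\subset\overline{B_1}$ let $L_p$ be the supporting plane with slope $p$, and let
$$G_p=u-L_p\geq0.$$
If $p\in\partial u(x)$, then $p\cdot(x-y)\leq u(2x-y)-u(x)$, so
\begin{equation}\label{SecondDiff}
G_p(y)\leq u(2x-y)-2u(x)+u(y)\leq2|x-y|.
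\end{equation}
For almost every such $p$ the plane $L_p$ touches at a single point $X(p)$, the gradient of the Legendre transform, and $Mu(A)=|X^{-1}(A)|$.

By John's lemma, a bounded convex set $S$ with nonempty interior lies between a rectangular box centered at its center of mass and the $C(n)$-dilate of that box. It follows that
\begin{equation}\label{Polar}
c(n)\leq|S|\,|(S-S)^\circ|\leq C(n),
\end{equation}
where $\circ$ denotes the polar body. We write $\frac12S$ for the dilate of $S$ by $\frac12$ about its center of mass. The next lemma is classical.

\begin{lem}\label{Inner}
Let $S$ be bounded, open and convex, and let $L$ be affine.
\begin{enumerate}
\item If $L\geq-h$ on $S$ and $L\leq h$ somewhere in $\frac12S$, then $|L|\leq C(n)h$ on $S$.
\item If $|u-L|\leq h$ on $S$, then $G_q\leq C(n)h$ on $S$ for all $q\in\partial u(\frac12S)$, and
$$Mu(\tfrac12S)\,|S|\leq C(n)h^n.$$
\end{enumerate}
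\end{lem}
\begin{proof}
Let the center of mass be $0$. In (1) the affine function $L+h$ is nonnegative on $S$, so it is at most $4h$ at $0$. The claim follows because $-S\subset C(n)S$. For (2), apply (1) to $L-L_q$. This bounds $G_q$ and shows that $q-\nabla L\in C(n)h(S-S)^\circ$. Now use \eqref{Polar}.
\end{proof}

The following growth bound is also well known; compare \cite[Lemma 3.1]{CLLLW}.

\begin{lem}\label{Growth}
Let $0<s<1$ and assume that $\Delta u(B_r(x))\leq C_0r^{n-1+s}$ for all $r\leq1$. Then $G_p(y)\leq C(n,s,C_0)|y-x|^{1+s}$ for all $y$ and all $p\in\partial u(x)$.
\end{lem}
\begin{proof}
For $r\leq1$ the mean of $G_p$ over $\partial B_r(x)$ is $c(n)\int_0^rt^{1-n}\Delta u(B_t(x))\,dt\leq Cr^{1+s}$. Since $G_p$ is nonnegative and subharmonic, $G_p\leq Cr^{1+s}$ in $B_{r/2}(x)$. For $|y-x|\geq1/2$ use \eqref{SecondDiff}.
\end{proof}

As in \cite{M1}, we use the auxiliary function $v=u+\frac12|x|^2$. By \eqref{UpperDensity}, $\HH^{n-1}$-a.e.\ point $x_0$ satisfies
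\begin{equation}\label{Good}
Mv(B_r(x_0))\leq C_0r^{n-1}\qquad\text{for all }r\leq1
\end{equation}
with some $C_0$. The slicing argument in the next proof is taken from \cite[Lemma 3.3]{M1}. It does not use the Lipschitz bound.

\begin{lem}\label{Slicing}
Assume that \eqref{Good} holds at $x_0=0$ and that $u(0)=0$. Let $\Pi$ be the span of $e_1,\dots,e_k$, let $b_1\geq\dots\geq b_k\geq4\sqrt n\,h>0$, and assume that for some $q$,
$$u(x)\geq q\cdot x+\max_{i\leq k}b_i|x_i|-h\qquad\text{on }\Pi\cap B_1.$$
Then $b_1\cdots b_k\leq C(n)C_0\,(h/b_k)^{k-1}$.
\end{lem}
\begin{proof}
Let $\rho=2\sqrt k\,h/b_k\leq\frac12$, and take $\xi\in\Pi$ with $|\xi_i|\leq b_i/(2k)$. The function $v-(q+\xi)\cdot x$ vanishes at $0$ and is positive on $\Pi\cap\partial B_\rho$, so its restriction to $\Pi$ has a minimum at some $\bar x\in B_\rho$. Hence some $\bar p\in\partial v(\bar x)$ has the same projection onto $\Pi$ as $q+\xi$. The gradient of the Legendre transform of $v$ is $1$-Lipschitz on $\R^n$, so $B_\rho(\bar p)\subset\partial v(B_{2\rho})$. By Fubini's theorem,
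$$c(n)\,b_1\cdots b_k\,\rho^{n-k}\leq Mv(B_{2\rho})\leq C_0(2\rho)^{n-1}.\qedhere$$
\end{proof}

\begin{lem}\label{Thin}
If \eqref{Good} holds and $r\leq1$, then $\partial u(B_r(x_0))$ lies within distance $C(n,C_0)r^{1/3}$ of a line.
\end{lem}
\begin{proof}
Take $x_0=0$ and $u(0)=0$. By \eqref{SecondDiff}, $\partial u(B_r)$ is contained in the compact convex set $K=\{p:u(x)\geq p\cdot x-2r\text{ for all }x\}$. Suppose $K$ contains a two-dimensional disk of radius $b$. Then either $b\leq Cr$, or Lemma \ref{Slicing} applies with $k=2$, $b_1=b_2=b$ and $h=2r$, and gives $b^3\leq Cr$. We conclude by John's lemma in the affine hull of $K$.
\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{Strata}}\label{PfofMain}

Fix $k$ and write $x=(x',x'')\in\R^k\times\R^{n-k}$. Given $\ell>0$, call a compact set $E\subset\{|x'|\leq\ell/2\}$ \emph{admissible} if each $y\in E$ is the center of a $k$-dimensional ball $\Delta_y$ of radius $6\ell$ on which $u$ is affine, and whose projection onto $\R^k$ contains $\{|x'|\leq2\ell\}$. These conditions are closed. Letting $\ell$ be rational and the coordinates range over a countable dense family, we cover $\Sigma_k$ by countably many admissible sets. For an admissible set $E$ we put
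$$Z=\{|x'|<\ell\},\qquad H(p)=\min_{y\in E}G_p(y),\qquad A_i=\{r_{i+1}<\dist(\cdot,E)\leq r_i\}.$$
In this section all indices $i,j$ are so large that $r_i,r_j\leq\min\{\ell/4,1/5\}$.

Here is the idea of the proof, for $k=1$. A supporting plane that passes within height $h$ of a flat segment can be tilted along that segment by at most $Ch$ before its contact point leaves the slab $Z$. So in the space of slopes, lines parallel to $e_1$ meet the gradient image of a neighborhood of $E$ in short intervals. Dividing by the lengths of these intervals produces a finite measure $\nu$ with $Mu\leq H\nu$. Bounds of order $h$ on the measure of the set where a convex function is nearly nondifferentiable are familiar (see for example \cite{CDM}). The point here is that a single measure $\nu$ serves all heights.

\begin{lem}\label{Key}
Let $E$ be admissible. There is a finite Borel measure $\nu$ on $Z$ such that
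$$Mu(A)\leq h^k\nu(A)$$
for all $h\geq0$ and all Borel sets $A\subset Z$ with $H\leq h$ on $\partial u(A)$. In particular $Mu(E)=0$.
\end{lem}

At distance $r$ from $E$ we have $H\leq2r$. The second lemma improves this by a summable factor. The reason is that near a typical point $u$ is almost a function of one variable, and convex functions of one variable approach their tangent cones at a summable rate.

\begin{lem}\label{Summable}
Let $E$ be admissible and assume that \eqref{Good} holds at $y\in E$. There are numbers $b_j=b_j(y)\geq0$ with $\sum_jb_j\leq C(n,C_0)$ such that
$$H(p)\leq2^{-(i-j)/2}r_jb_j\qquad\text{for all $i\geq j$ and }p\in\partial u(B_{r_j}(y)\cap A_i).$$
\end{lem}

We first deduce the two theorems. Note that if $\sigma$ is a Frostman measure of dimension $d$, then by Fubini's theorem
\begin{equation}\label{Fubini}
\int\nu(B_{r_j}(y)\cap A_i)\,d\sigma(y)\leq r_j^d\,\nu(A_i).
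\end{equation}
Also, for $y\in E$ the ball $B_{r_j}(y)$ is covered by $E$ and the disjoint sets $A_i$ with $i\geq j$.

\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
Let $k=1$ and suppose the theorem fails. The set where the integral diverges is Borel. By \eqref{UpperDensity} and Frostman's lemma, there is a nonzero measure $\sigma$ with $\sigma(B_r)\leq r^{n-1}$, supported on an admissible set $E$, such that at all points of $E$ the integral diverges and \eqref{Good} holds with one constant $C_0$.

For $y\in E$, Lemmas \ref{Key} and \ref{Summable} give
$$\frac{Mu(B_{r_j}(y))}{r_j^n}\leq b_j(y)\,m_j(y),\qquad m_j(y)=r_j^{1-n}\sum_{i\geq j}2^{-(i-j)/2}\nu(B_{r_j}(y)\cap A_i).$$
Using $\sqrt{bm}\leq b+m$, we get
$$\sum_j\left(\frac{Mu(B_{r_j}(y))}{r_j^n}\right)^{1/2}\leq C+\sum_jm_j(y).$$
On the other hand, \eqref{Fubini} implies
$$\int\sum_jm_j\,d\sigma\leq\sum_i\sum_{j\leq i}2^{-(i-j)/2}\nu(A_i)\leq C\nu(Z)<\infty.$$
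Thus the integral in \eqref{Wolff} converges $\sigma$-a.e., a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Strata}}]
Let $s=\max\{0,d-n+1\}$, so that $m=d+k(1+s)$. If the theorem fails, we obtain as above a Frostman measure $\sigma$ of dimension $d$ on an admissible set $E$ where the integral diverges. When $s>0$ we can also arrange, by \eqref{UpperDensity}, that the hypothesis of Lemma \ref{Growth} holds on $E$ with one constant.

Let $x\in A_i$ and $p\in\partial u(x)$. Take $z\in E$ nearest to $x$ and $q\in\partial u(z)$. The functions $u$ and $G_q$ have the same second differences, so \eqref{SecondDiff} yields
$$H(p)\leq G_p(z)\leq G_q(2x-z)\leq Cr_i^{1+s}.$$
The last step uses Lemma \ref{Growth} if $s>0$ and the Lipschitz bound if $s=0$. By Lemma \ref{Key} and \eqref{Fubini},
$$\int\sum_j\frac{Mu(B_{r_j}(y))}{r_j^m}\,d\sigma(y)\leq C\sum_j\sum_{i\geq j}2^{-(i-j)k(1+s)}\nu(A_i)<\infty,$$
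which is a contradiction.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[\textbf{Proof of Lemma \ref{Key}}]
Let $P=X^{-1}(Z)\subset\overline{B_1}$, and let $\eta(p'')$ be the $k$-dimensional measure of the slice $\{p':(p',p'')\in P\}$. Then $\eta>0$ a.e.\ in $P$, and
$$\nu_0(A)=\int_{X^{-1}(A)}\frac{dp}{\eta(p'')}$$
defines a measure on $Z$. By Fubini's theorem its mass is at most the volume of the unit ball in $\R^{n-k}$.

Let $p\in P$ and $y\in E$. The function $G_p$ is affine and nonnegative on $\Delta_y$, so $G_p\leq2G_p(y)$ there. Suppose that $p+(\tau,0)\in P$ with $\tau\neq0$, and let $z\in Z$ be the corresponding contact point. Choose $\bar y\in\Delta_y$ with $\bar y'=2\ell\tau/|\tau|$. The supporting inequality at $z$ reads
$$G_p(\bar y)\geq G_p(z)+\tau\cdot(\bar y'-z')\geq\ell|\tau|.$$
Hence $|\tau|\leq2H(p)/\ell$, and so $\eta(p'')\leq C(H(p)/\ell)^k$. For $A$ as in the statement,
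$$Mu(A)=\int_{X^{-1}(A)}\eta(p'')\,\frac{dp}{\eta(p'')}\leq C\ell^{-k}h^k\nu_0(A).$$
We take $\nu=C\ell^{-k}\nu_0$. The last assertion holds because $H=0$ on $\partial u(E)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{Summable}}]
Assume that $y=0$ and $u(0)=0$. Fix $j$ and write $r=r_j$. By Lemma \ref{Thin}, $\partial u(B_{5r})$ lies within distance $\delta=Cr^{1/3}$ of a line $\bar p+\R\omega$, where $|\omega|=1$ and $\bar p\perp\omega$. Let $\phi(t)=u(t\omega)$. Integrating the gradient from $(\omega\cdot z)\omega$ to $z$ gives
\begin{equation}\label{OneD}
|u(z)-\phi(\omega\cdot z)-\bar p\cdot z|\leq\delta|z|\qquad\text{for }z\in B_{5r}.
\end{equation}
We view $\phi''$ as a nonnegative measure and set
$$\beta_j=\int_{|\tau|\leq2r}\sqrt{|\tau|/r}\;d\phi''(\tau).$$

\textbf{Step 1: the bound on $H$.} Let $x\in B_r\cap A_i$ and $p\in\partial u(x)$, and write $\rho=r_i\leq r$ and $t=\omega\cdot x$. If $|t|\leq2\rho$ take $z=0$. Otherwise let $z$ be a point of $E$ nearest to $x$. In both cases $z\in E$, and $z$, $x$, $2x-z$ lie in $B_{2r}$. By \eqref{SecondDiff} and \eqref{OneD},
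$$H(p)\leq G_p(z)\leq\int\big(|t-\omega\cdot z|-|\tau-t|\big)_+\,d\phi''(\tau)+C\delta r.$$
In the first case the integrand is at most $\min\{|\tau|,2\rho\}$. In the second it is at most $\rho$ and vanishes for $|\tau|\leq\rho$. In both cases it vanishes for $|\tau|\geq2r$ and is bounded by $\sqrt{2\rho|\tau|}$. Thus
$$H(p)\leq\sqrt{2\rho r}\,\beta_j+C\delta r.$$
We also know from \eqref{SecondDiff} that $H(p)\leq2\rho$. So the last term can be replaced by $\min\{C\delta r,2\rho\}\leq C\sqrt{\delta r\rho}$. This is the required inequality, with
$$b_j=C\big(\beta_j+r_j^{1/6}\big).$$

\textbf{Step 2: summability.} The direction $\omega$ depends on $j$, so we compare $\beta_j$ with a quantity that does not involve it. Let
$$\theta_l=r_l^{-1}\max_{|z|\leq r_l}\big(u(z)+u(-z)\big).$$
By convexity $\theta_l$ is nonincreasing in $l$, and $0\leq\theta_l\leq2$. For $l\geq j-2$, inequality \eqref{OneD} shows that $\theta_l$ is within $2\delta$ of
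$$s_l=\frac{\phi(r_l)+\phi(-r_l)}{r_l}=\int\Big(1-\frac{|\tau|}{r_l}\Big)_+d\phi''(\tau).$$
The difference between the integrands for $s_{l-1}$ and $s_l$ is nonnegative, and is at least $1/4$ when $r_{l+1}<|\tau|\leq r_l$. Therefore, for $l\geq j-1$,
$$\phi''(\{r_{l+1}<|\tau|\leq r_l\})\leq4(s_{l-1}-s_l)\leq4(\theta_{l-1}-\theta_l)+16\delta.$$
It follows that
$$\beta_j\leq C\sum_{l\geq j-1}2^{-(l-j)/2}(\theta_{l-1}-\theta_l)+Cr_j^{1/3}.$$
Summing over $j$ and exchanging the order of summation, we get $\sum_j\beta_j\leq C$.
\end{proof}

\section{Examples}\label{Examples}

All of our examples come from one construction in the cube $Q=(-1,1)^n$.

\begin{prop}\label{Construction}
Let $\mathcal C\subset[-\frac12,\frac12]$ be a compact null set that can be covered by $N_j$ intervals of length $r_j$, for each $j\geq-1$. Let $w:(0,2]\to(0,\infty)$ be nondecreasing, and assume that
$$\sum_jN_j\sqrt{w(r_j)}<\infty.$$
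Then there is an Alexandrov solution to $\det D^2u=w(\dist(x_2,\mathcal C))$ in $Q$ such that $Q\cap\{x_2\in\mathcal C\}\subset\Sigma_1$.
\end{prop}
\begin{proof}
On the strip $\{|y_1|\leq1\}\subset\R^2$ define
$$\psi(y)=\begin{cases}\max\{|y_2|,\ \frac14(2+|y|^2)\},&|y_2|\leq1,\\ |y_2|,&|y_2|\geq1.\end{cases}$$
This function is continuous and convex, it is at most $1+|y_2|$, and $\det D^2\psi=\frac14$ where $|y_2|<\frac12$.

For each $j\geq-1$, cover $\{t:r_{j+1}<\dist(t,\mathcal C)\leq r_j\}$ by at most $CN_j$ intervals of length $r_{j+1}$ whose centers $t_{j,i}$ belong to this set. Let
$$g(x)=\sum_{j,i}2\sqrt{w(r_j)}\;r_{j+1}\,\psi\Big(x_1,\frac{x_2-t_{j,i}}{r_{j+1}}\Big)+\frac12\sum_{l\geq3}x_l^2.$$
The series converges uniformly on $\overline Q$. When $x_2$ is in the interval centered at $t_{j,i}$, the corresponding term has Hessian determinant $w(r_j)$ in the variables $x_1,x_2$. Hence $Mg\geq f\,dx$, where $f=w(\dist(x_2,\mathcal C))$. If $x_2\in\mathcal C$ then $|x_2-t_{j,i}|>r_{j+1}$ for all $j,i$, so $g$ does not depend on $x_1$ there.

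Let $u$ solve $\det D^2u=f$ in $Q$ with $u=g$ on $\partial Q$. By comparison, $u\geq g$. On a chord of $Q$ parallel to $e_1$ with $x_2\in\mathcal C$, the function $g$ is constant and agrees with $u$ at both ends. By convexity $u=g$ on the chord.
\end{proof}

\textbf{A singular hyperplane.} Take $\mathcal C=\{0\}$. The hypothesis is then $\int_0\sqrt{w(t)}\,\frac{dt}t<\infty$. At points of $Q\cap\{x_2=0\}\subset\Sigma_1$ we have $Mu(B_r)\geq cr^nw(r/2)$ for small $r$. Choosing $w(r_j)=j^{-2}(\log j)^{-4}$ for large $j$ shows that \eqref{Wolff} fails with any exponent less than $1/2$.

Given $\lambda$ as in Theorem \ref{Density}, take instead $w(t)=\lambda(2^nt)$, where $\lambda$ is made constant outside a neighborhood of $0$. Then $|\{f<\lambda(t)\}|\leq t$, so $f_*\geq\lambda$. This proves that part (1) is optimal.

\textbf{A Cantor family of hyperplanes.} Let $0<s<1$. Choose $T\subset\mathbb N$ such that
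$$\#(T\cap[1,j])=sj-2\log_2j+O(1),$$
which is possible because the increments of $sj-2\log_2j$ eventually lie in $(0,1)$. Let
$$\mathcal C=\Big\{-\tfrac12+\sum_{j\in T}\epsilon_j2^{-j}:\ \epsilon_j\in\{0,1\}\Big\}.$$
We can take $N_j\leq C2^{sj}j^{-2}$ for $j\geq1$. The natural measure on $\mathcal C$ gives mass at most $C2^{-sj}j^2$ to intervals of length $r_j$, so $\dim\mathcal C=s$. Proposition \ref{Construction} applies with $w(t)=t^{2s}$, and gives a solution with $\dim\Sigma_1\geq n-1+s$.

If $s=\frac1{2p+1}$, then
$$\int_Qf^{-p}\leq C\sum_jN_jr_j^{1-2sp}\leq C+C\sum_{j\geq 1}j^{-2}<\infty.$$
Together with the upper bound proved in Section \ref{DensitySection}, this shows that part (2) of Theorem \ref{Density} is optimal.

Finally, the part of $\mathcal C$ in an interval of length $r_j$ is covered by $C2^{si}$ intervals of length $r_{j+i}$. Fixing $i$ large, we see that $\dist(x_2,\mathcal C)\geq cr$ on half of every small ball of radius $r$. So $Mu(B_r)\geq cr^{n+2s}$ for all small balls. Hence, for $k=1$ and $d\geq n-1$, the exponent $m$ in Theorem \ref{Strata} cannot be increased.

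\section{Strict Convexity in Two Dimensions}\label{PlaneSection}

\begin{proof}[\textbf{Proof of Theorem \ref{Plane}}]
\textbf{Sufficiency of \eqref{Wiener}.} Suppose that a solution is affine on a segment. After subtracting an affine function and normalizing as in Section \ref{Prelims}, we may assume that $u=0$ on $[-7\ell,7\ell]\times\{0\}$. Then $E=[-\ell/2,\ell/2]\times\{0\}$ is admissible. We show that the integral in \eqref{Wiener} converges for $I=E$.

Let $a(t,r)=u(t,r)/r$ for $|t|\leq\ell/2$ and $r>0$, so that $|a|\leq1$. If $r'\geq2r$ and $|t'|\leq\ell/2$, then $(t,r)$ lies on a segment joining $(t',r')$ to a point of $[-2\ell,2\ell]\times\{0\}$. By convexity,
$$a(t,r)\leq a(t',r').$$
In particular $\alpha_i=a(0,r_i)$ is nonincreasing. Let $R_i=\{|x_1|\leq\ell/2,\ r_{i+1}<x_2\leq r_i\}$. For $x\in R_i$ and $p\in\partial u(x)$, inequality \eqref{SecondDiff} gives
$$H(p)\leq G_p(x_1,0)\leq2x_2\big(a(x_1,2x_2)-a(x_1,x_2)\big)\leq2r_i(\alpha_{i-2}-\alpha_{i+2}).$$
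By Lemma \ref{Key},
$$\sum_i\left(\frac{Mu(R_i)}{r_i}\right)^{1/2}\leq\sum_i\big(2(\alpha_{i-2}-\alpha_{i+2})+\nu(R_i)\big)<\infty.$$
The same holds for the reflected rectangles $R_i^-$, and $Mu(E)=0$. Since
$$\left(\frac{Mu(I_{r_j})}{r_j}\right)^{1/2}\leq\sum_{i\geq j}2^{-(i-j)/2}\left(\frac{Mu(R_i\cup R_i^-)}{r_i}\right)^{1/2},$$
the integral converges, and \eqref{Wiener} fails.

\textbf{Necessity of \eqref{Wiener}.} Suppose that the integral converges for some $I$. After an affine change of variables, $I=(-1,1)\times\{0\}$ and $Q=(-1,1)^2\subset\subset\Omega$. Then $\mu(I)=0$, and the masses $m_j$ of the strips $T_j=(-1,1)\times[r_{j+1},r_j)$, $j\geq0$, satisfy $\sum_j\sqrt{m_j/r_j}<\infty$.

For $m_j>0$, let $\mu_j$ be the image of $m_j^{-1}\mu|_{T_j}$ under $(x_1,x_2)\mapsto(x_1,x_2/r_j)$. This is a probability measure on $(-1,1)\times[\frac12,1)$. Solve $Mw_j=\mu_j$ in $B_3$ with zero boundary data. By Alexandrov's maximum principle, $-K/8\leq w_j\leq0$ for an absolute constant $K$. On $[-1,1]\times[-2,2]$ let
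$$\psi_j(y)=\max\big\{0,\ w_j(y)+K(y_2-\tfrac14),\ 4K(y_2-\tfrac32)\big\}.$$
The maximum is attained by the first function for $y_2\leq\frac14$, by the second for $\frac38\leq y_2\leq\frac32$, and by the third near $y_2=2$. So $\psi_j$ extends to a convex function on $[-1,1]\times\R$ with $0\leq\psi_j\leq4K|y_2|$ and $M\psi_j\geq\mu_j$. The rescaled function
$$g_j(x)=\sqrt{m_jr_j}\;\psi_j(x_1,x_2/r_j)$$
satisfies $Mg_j\geq\mu|_{T_j}$ and $0\leq g_j\leq4K\sqrt{m_j/r_j}\,|x_2|$.

Let $g$ be the sum of all the $g_j$ and of the analogous functions for the lower half of $Q$. The sum converges uniformly on $\overline Q$, it is nonnegative, it vanishes on $\overline I$, and $Mg\geq\mu$ in $Q$. Let $u$ solve $Mu=\mu$ in $Q$ with $u=g$ on $\partial Q$. Then $u\geq g\geq0$ and $u(\pm1,0)=0$, so $u$ vanishes on $I$.
\end{proof}

\section{Degenerate Right Hand Sides}\label{DensitySection}

We now prove the two estimates in Theorem \ref{Density}. After localizing and rescaling, we may assume that $Mu\geq f\,dx$ in a ball $B$ of radius $2$, and consider only singular points in the concentric unit ball. The hypotheses on $f$ are preserved.

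For points of $\Sigma_1$ both estimates follow quickly from Theorems \ref{Main} and \ref{Strata}. To include endpoints we work with sections in place of balls. The first proof estimates a symmetric convex subset of a dual section, in the spirit of Macbeath regions \cite{Mac}. The second uses a packing of sections of equal height; see \cite[Lemma 4.1]{CLLLW} for a related one.

\begin{proof}[\textbf{Proof of Theorem \ref{Density} (1)}]
It suffices to show that \eqref{Good} fails, for every $C_0$, at each singular point. Suppose that it holds at one. After a rigid motion and subtracting a supporting plane, the point is $0$, the function $u$ is nonnegative and $2$-Lipschitz, and $u=0$ on the segment $[0,\ell e_n]$ for some $0<\ell<1$. Constants may depend on $n$, $\ell$ and $C_0$.

Write $x=(x',x_n)$. For small $h>0$ let
$$K_h=\{q\in\R^{n-1}:u(x)\geq q\cdot x'-h\text{ in }B_1\},\qquad a(h)=\max_{K_h}|q|.$$
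The sets $K_h$ are convex and compact, they increase with $h$, and they contain the ball of radius $h$ about $0$. We have $a(h)\leq3$. Since $u\geq0$, we also have $K_{2h}\subset2K_h$, so $a(2h)\leq2a(h)$. Let $\gamma=\frac1{n-1}$. We will show that
\begin{equation}\label{Increment}
a(2h)^\gamma-a(h)^\gamma\geq c\sqrt{f_*(ch^n)}.
\end{equation}
Summing over $h=r_j$ then contradicts the divergence of $\int_0\sqrt{f_*(t)}\,\frac{dt}t$.

\textbf{Step 1: $K_h$ is small.} We claim that
\begin{equation}\label{KSmall}
|K_h|\leq Ca(h)^\gamma h^{(n-2)/2}.
\end{equation}
Let $b_1\geq\dots\geq b_{n-1}$ be the half-sides of a box inscribed in $K_h$ given by John's lemma. Put $V_k=b_1\cdots b_k\,h^{-(k-1)/2}$, so that $V_1\leq a(h)$ and $V_k/V_{k-1}=b_k/\sqrt h$. We show by induction that $V_k^k\leq Ca(h)$. If $k\geq2$ and $b_k\geq\sqrt h$, then Lemma \ref{Slicing}, applied in the axes of the box, gives
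$$V_k\leq C(\sqrt h/b_k)^{k-1}=C(V_{k-1}/V_k)^{k-1}.$$
If $b_k<\sqrt h$, then $V_k\leq V_{k-1}\leq C$. In both cases $V_k^k\leq CV_{k-1}^{k-1}$, which completes the induction. The case $k=n-1$ is \eqref{KSmall}.

\textbf{Step 2: $K_{2h}$ contains a large symmetric set around each point of $K_h$.} Fix $q\in K_h$ and let
$$S=\{x\in B_1:u(x)<q\cdot x'+h\}.$$
Then $|u-q\cdot x'|\leq h$ on $S$, and $S$ contains $[0,\ell e_n]$ and $B_{h/5}$. Any measurable $F\subset B$ satisfies $\int_Ff\geq\frac12|F|f_*(|F|/2)$. Writing $\lambda=f_*(ch^n)$, we obtain from Lemma \ref{Inner} that
$$c\lambda|S|^2\leq Mu(\tfrac12S)\,|S|\leq Ch^n.$$
Let $T$ be the projection of $S$ onto $\R^{n-1}$. As $S$ is convex and contains $[0,\ell e_n]$, we have $|T|\leq C|S|$. By \eqref{Polar}, the symmetric convex set $Y=h(T-T)^\circ$ satisfies
\begin{equation}\label{YLarge}
|Y|\geq ch^{n-1}/|T|\geq c\sqrt\lambda\,h^{(n-2)/2}.
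\end{equation}

We check that $q+Y\subset K_{2h}$. Let $\xi\in Y$. Since $0\in T$, we have $\xi\cdot x'\leq h$ on $\overline S$. So $u\geq(q+\xi)\cdot x'-2h$ on $S$. A point $x\in B_1\setminus S$ has the form $\tau y$ with $\tau\geq1$, $y\in\overline S$ and $u(y)-q\cdot y'=h$. By convexity, $u(x)-q\cdot x'\geq\tau h\geq\xi\cdot x'$, as required.

\textbf{Step 3: conclusion.} Take $q\in K_h$ with $|q|=a(h)$, and let $\pi$ be the orthogonal projection of $\R^{n-1}$ along $q$. Since $q\pm Y\subset K_{2h}$, the set $Y$ has width at most $2(a(2h)-a(h))$ in the direction $q$, and $\pi Y\subset\pi K_{2h}$. Moreover $K_{2h}$ is convex and contains $[0,q]$. Hence
$$|Y|\leq2\big(a(2h)-a(h)\big)\HH^{n-2}(\pi K_{2h})\leq C\,\frac{a(2h)-a(h)}{a(h)}\,|K_{2h}|.$$
Combining this with \eqref{KSmall}, \eqref{YLarge} and $a(2h)\leq2a(h)$ gives
$$a(2h)-a(h)\geq c\sqrt\lambda\;a(2h)^{1-\gamma}.$$
Inequality \eqref{Increment} follows from the concavity of $t^\gamma$.
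\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Density} (2)}]
Let $s=\frac1{2p+1}$ and $d=n-1+s$. By \eqref{UpperDensity} and Lemma \ref{Growth}, the singular points under consideration are covered by an $\HH^d$-null set and countably many sets $E$ of the following kind. In suitable coordinates, and for fixed $\ell,C_1>0$, each $x\in E$ has a subgradient $q_x$ such that
\begin{itemize}
\item $G_{q_x}$ vanishes on a segment $I_x\subset B$ that meets both hyperplanes $\{y_1=\pm\ell\}$, and
\item $G_{q_x}(y)\leq C_1|y-x|^{1+s}$ for all $y$.
\end{itemize}
We show that $\HH^d(E)=0$. For small $r$ put $h=C_1r^{1+s}$ and
$$S_x=\{y\in B:G_{q_x}(y)<h\}\supset B_r(x)\cup I_x.$$
Choose a maximal family of points $x_i\in E$ such that the sets $\frac12S_{x_i}$ are disjoint. This family is finite. Let $W=\bigcup_i\frac12S_{x_i}$.

We first compare $W$ with the $r$-neighborhood $E_r$ of $E$. If $x\in E$, then $\frac12S_x$ meets some $\frac12S_{x_i}$. The affine function $G_{q_{x_i}}-G_{q_x}$ is at least $-h$ on $S_x$, and at most $h$ at a point of $\frac12S_x$. By Lemma \ref{Inner} (1), $G_{q_{x_i}}<Ch$ on $S_x$. By convexity $S_x\subset x_i+C(S_{x_i}-x_i)$. Therefore
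$$|E_r|\leq C\sum_i|S_{x_i}|\leq C|W|.$$

Next we bound $Mu(W)$. By Lemma \ref{Inner} (2), for each $q\in\partial u(W)$ we have $G_q\leq Ch$ at some point of each hyperplane $\{y_1=\pm\ell\}$. Suppose that $q$ and $\tilde q=q+\tau e_1$ both lie in $\partial u(W)$. Then $G_q-G_{\tilde q}=c_0+\tau y_1$ for a constant $c_0$. Using the bound for $G_q$ on $\{y_1=\ell\}$ and the bound for $G_{\tilde q}$ on $\{y_1=-\ell\}$, we find
$$c_0+\tau\ell\leq Ch,\qquad c_0-\tau\ell\geq-Ch.$$
Hence $\tau\leq Ch/\ell$. So lines parallel to $e_1$ meet $\partial u(W)\subset\overline{B_1}$ in sets of length at most $Ch$, and $Mu(W)\leq Ch$.

By H\"older's inequality,
$$|W|\leq\Big(\int_Wf\Big)^{\frac p{p+1}}\Big(\int_Wf^{-p}\Big)^{\frac1{p+1}}\leq Ch^{\frac p{p+1}}\Big(\int_Wf^{-p}\Big)^{\frac1{p+1}}.$$
In particular $|W|\to0$ as $r\to0$, so the last factor tends to zero as well. Since $(1+s)\frac p{p+1}=1-s$, we conclude that $|E_r|=o(r^{1-s})=o(r^{n-d})$. Thus $E$ is covered by $o(r^{-d})$ balls of radius $2r$, and $\HH^d(E)=0$.
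\end{proof}

\begin{thebibliography}{CLLLW}

\bibitem[A]{A} A. D. Alexandrov, Smoothness of the convex surface of bounded Gaussian curvature, \emph{Dokl. Akad. Nauk SSSR} \textbf{36} (1942), 195--199.

\bibitem[C1]{C1} L. A. Caffarelli, A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity, \emph{Ann. of Math.} \textbf{131} (1990), 129--134.

\bibitem[C2]{C2} L. A. Caffarelli, A note on the degeneracy of convex solutions to Monge Amp\`ere equation, \emph{Comm. Partial Differential Equations} \textbf{18} (1993), 1213--1217.

\bibitem[CDM]{CDM} G. Carlier, A. Delalande and Q. M\'erigot, Quantitative stability of the pushforward operation by an optimal transport map, \emph{Found. Comput. Math.} (2025).

\bibitem[CLLLW]{CLLLW} S. Chen, Q.-R. Li, Y. Li, J. Liu and X. Wu, Hausdorff dimension of the singular set in optimal transport, arXiv:2610.28228.

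\bibitem[DF]{DF} G. De Philippis and A. Figalli, Partial regularity for optimal transport maps, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{121} (2015), 81--112.

\bibitem[F]{F} A. Figalli, \emph{The Monge-Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.

\bibitem[Har]{Har} D. Hartenstine, The Dirichlet problem for the Monge-Amp\`ere equation in convex (but not strictly convex) domains, \emph{Electron. J. Differential Equations} (2006), No. 138.

\bibitem[He]{He} E. Heinz, \"Uber die Differentialungleichung $0<\alpha\leq rt-s^2\leq\beta<\infty$, \emph{Math. Z.} \textbf{72} (1959), 107--126.

\bibitem[Hu]{Hu} X. Hu, Sharp Hausdorff bounds for the interior singular set of convex $k$-Hessian solutions, arXiv:2607.28988.

\bibitem[JMM]{JMM} P.-E. Jabin, A. Mellet and M. Molina, Local regularity result for an optimal transportation problem with rough measures in the plane, arXiv:1911.00574.

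\bibitem[JTX]{JTX} T. Jin, X. Tu and J. Xiong, On the singular set of the free boundary for a Monge-Amp\`ere obstacle problem, arXiv:2506.08387.

\bibitem[Mac]{Mac} A. M. Macbeath, A theorem on non-homogeneous lattices, \emph{Ann. of Math.} \textbf{56} (1952), 269--293.

\bibitem[Mat]{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[MR]{MR} R. McCann and A. Rakshit, Discontinuities in optimal transport between nonconvex domains, arXiv:2611.03950.

\bibitem[M1]{M1} C. Mooney, Partial regularity for singular solutions to the Monge-Amp\`ere equation, \emph{Comm. Pure Appl. Math.} \textbf{68} (2015), 1066--1084.

\bibitem[M2]{M2} C. Mooney, $W^{2,1}$ estimate for singular solutions to the Monge-Amp\`ere equation, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{14} (2015), 1283--1303.

\bibitem[M3]{M3} C. Mooney, Some counterexamples to Sobolev regularity for degenerate Monge-Amp\`ere equations, \emph{Anal. PDE} \textbf{9} (2016), 881--891.

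\end{thebibliography}

\end{document}
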